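\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\len}{\operatorname{len}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\problembox}[2]{\par\medskip\noindent\rule{\textwidth}{0.8pt}\\
\textbf{#1}\\[-6pt]\rule{\textwidth}{0.5pt}\\ #2\\[-6pt]
\rule{\textwidth}{0.8pt}\par\medskip}

\begin{document}
\title{Complexity of the Diameter in \\ Cayley Graphs Generated by Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The edges of a connected graph, read as transpositions, generate the symmetric group on its vertices. The diameter of the resulting Cayley graph is the worst-case number of swaps needed to sort tokens placed on the graph. We prove that deciding whether this diameter is at most a given number is $\Pi_2^p$-complete, and that approximating it within some constant factor is $\Pi_2^p$-hard. Both results hold for graphs of diameter~4 that become subcubic when polylogarithmically many vertices are deleted. Earlier hardness results for diameters of permutation groups use generators that move many points. For transpositions, not even NP-hardness appears to have been known.
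\end{abstract}

\section{Introduction}

Put one numbered token on each vertex of a connected graph, shuffle the tokens, and try to return each to its own vertex by repeatedly swapping the two tokens on an edge. This is \emph{token swapping}. On a path it amounts to sorting by adjacent transpositions, and on a complete graph to factoring a permutation into arbitrary transpositions.

The number of swaps needed for the worst shuffle depends only on the graph. We call it the \emph{swap diameter}. It is the diameter of the Cayley graph of the symmetric group generated by the edges. With $N$ vertices it equals $N-1$ for the complete graph, $\lfloor 3(N-1)/2\rfloor$ for the star, and $\binom N2$ for the path. The parameter has been studied since Akers and Krishnamurthy \cite{AK} proposed these Cayley graphs as interconnection networks, where it measures the worst-case delay. That work has produced formulas for special graphs and a series of upper bounds, but no efficient way to compute the value in general.

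To say that the swap diameter is at most $k$ is to say that \emph{for every} shuffle \emph{there is} a solution with at most $k$ swaps. The decision problem therefore lies in $\Pi_2^p$. For permutation groups with arbitrary generators and a unary bound, Even and Goldreich \cite{EG} proved NP-hardness in 1981, and the problem is now known to be $\Pi_2^p$-complete \cite{McL,LR}. These proofs store a formula in generators that act on many points at once. A transposition cannot be used in that way.

It is also known that solving one \emph{given} shuffle optimally is NP-hard \cite{Miltzow}. This says little about the diameter, since a shuffle whose optimum is hard to compute need not be far from sorted. A reduction for the diameter has to control which shuffles are the worst, and it has to bound the cost of all the others.

In this paper we determine the complexity of the swap diameter. We show that there is a constant $\delta>0$ such that, for every $\varepsilon>0$, it is $\Pi_2^p$-hard to distinguish $N$-vertex graphs of swap diameter at most $(2+\varepsilon)N$ from those of swap diameter at least $(2+\delta)N$. The exact problem is thus $\Pi_2^p$-complete. Unless the polynomial hierarchy collapses, the swap diameter has no polynomial-time approximation scheme, even with access to an NP-oracle.

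Our graphs consist of many \emph{terminals} and a few \emph{hubs}. The hubs make each terminal far from only one or two others. The expensive shuffles exchange far terminals in pairs, and the choice of pairs encodes the universal variables of a formula. Such a shuffle can be sorted with little waste only if its pairs can be joined into a few long paths, and these paths encode the existential variables. The main technical step is a routing theorem for the hubs, which is accurate enough to show that no other shuffle is significantly worse.

\section{Preliminaries}

Let $G$ be a connected graph with $N$ vertices. An \emph{arrangement} is a permutation $\pi$ of $V(G)$, where the token on $v$ has \emph{destination} $\pi(v)$. A \emph{swap} interchanges the tokens on the ends of an edge, and each of these two tokens makes one \emph{move}. We write $\len(\pi)$ for the least number of swaps that bring all tokens to their destinations. The \emph{swap diameter} is $\sd(G)=\max_\pi\len(\pi)$. Filling the vertices of a spanning tree leaf by leaf shows that $\sd(G)\le\binom N2$.

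By a \emph{cycle} of a permutation we always mean one of length at least two. The tokens on two vertices at distance $d$ can be \emph{exchanged} with $2d-1$ swaps, in such a way that all other tokens end where they began. If the two vertices lie in different cycles, the exchange merges these cycles into one.

For a graph $F$, let $\pp(F)$ be the least number of paths that partition its vertex set, where a single vertex counts as a path. For a digraph the paths must be directed.

The class $\Pi_2^p$ consists of the problems reducible in polynomial time to the truth of quantified Boolean formulas with prefix $\forall\exists$. Our proofs rely on one published result, the following gap version of this problem.

\begin{theorem}[Haviv, Regev and Ta-Shma \cite{HRT}]\label{thm:hrt}
There are constants $B$ and $\eta>0$ for which the following task is $\Pi_2^p$-hard. Given a 3CNF formula with universal and existential variables, each occurring at most $B$ times, distinguish between these two cases:
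\begin{itemize}
\item every assignment to the universal variables extends to a satisfying assignment;
\item some assignment to the universal variables has no extension that satisfies more than a $1-\eta$ fraction of the clauses.
\end{itemize}
\end{theorem}

\section{Related Work}

The closest results concern arbitrary generating sets. After the NP-hardness proof of Even and Goldreich \cite{EG}, Lohrey and Rosowski \cite{LR} showed that the diameter problem with a unary bound is $\Pi_2^p$-complete. Their result holds for elementary abelian 2-groups, where it also follows from McLoughlin's theorem on the covering radius of binary codes \cite{McL}. The covering radius is $\Pi_2^p$-hard to approximate within some constant as well \cite{GMR}. With a binary bound, word length is PSPACE-complete by Jerrum \cite{Jerrum}, and so is the diameter by Lohrey and Thumm \cite{LT}. Lohrey \cite{Lohrey} classifies the parameterized problem. None of these reductions applies to transpositions. In particular, an abelian group generated by $k$ distinct transpositions has diameter exactly $k$.

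Work on transpositions has concentrated on the length of a given arrangement \cite{Yamanaka}. Computing it is APX-hard \cite{Miltzow,HW}, W[1]-hard in the number of swaps \cite{BMR}, and NP-hard on trees \cite{Aichholzer}. For the diameter, upper bounds on trees are due to Akers and Krishnamurthy \cite{AK}, Ganesan \cite{Ganesan}, Chitturi \cite{Chitturi} and Kraft \cite{Kraft}; see Biniaz et al.\ \cite{Biniaz} for a survey. Jiang and Feng \cite{JF} recently found an exact formula for complete multipartite graphs. The diameter of token graphs, in which a subset of the vertices carries indistinguishable tokens, is NP-hard \cite{TokenGraphs}. Distances in that model are given by a matching problem, so the source of hardness is different from ours.

Hamiltonian cycles have been used to prove hardness of other diameters. N\"obel and Steiner \cite{NS} use them for the perfect matching polytope, and Wulf \cite{Wulf} proves $\Pi_2^p$-completeness for that polytope from a quantified Hamiltonicity problem. Ko and Lin \cite{KL} study long cycles in digraphs some of whose arcs are oriented by an adversary. The problem in Section~\ref{sec:ham} is of the same kind, and its rows and clause vertices come from the textbook reduction to Hamiltonicity \cite{Sipser}. In Section~\ref{sec:hubs} we use the standard way of sorting a cycle on a star \cite{AK}, and hashing modulo small primes \cite{FKS}.

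\section{A Hard Problem about Hamiltonian Cycles}\label{sec:ham}

Let $D$ be a digraph with a collection of disjoint two-element vertex sets, called \emph{switches}. A \emph{setting} $\alpha$ is a set of switches. Given $\alpha$, put $u^*=v$ and $v^*=u$ for each $\{u,v\}\in\alpha$, and put $w^*=w$ for all other vertices. The digraph $D_\alpha$ has an arc $w\to w'$ whenever $D$ has the arc $w^*\to w'$. In other words, the two vertices of each switch in $\alpha$ trade their out-neighbourhoods.

\problembox{$\boldsymbol\gamma$-GAP SWITCHED HAMILTONICITY}{%
\textbf{Instance:} A digraph $D$ with switches, with all in- and out-degrees at most 3.\\
\textbf{Yes:} For every setting $\alpha$, the digraph $D_\alpha$ has a Hamiltonian cycle.\\
\textbf{No:} For some setting $\alpha$, we have $\pp(D_\alpha)\ge\gamma|V(D)|$.}

\begin{proposition}\label{prop:ham}
For some $\gamma>0$, the problem \textup{$\gamma$-GAP SWITCHED HAMILTONICITY} is $\Pi_2^p$-hard, even on instances larger than any prescribed constant.
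\end{proposition}

\begin{proof}
Take a formula as in Theorem~\ref{thm:hrt}, with $m$ clauses. We may assume that every variable occurs. Taking disjoint copies preserves both cases, so we may also assume that the formula is large. Number the variables cyclically. The digraph $D$ is built as follows.
\begin{itemize}
\item Each clause $c$ is a vertex.
\item If variable $i$ has $k$ occurrences, it has two vertices $u_i,v_i$ and its own \emph{row}
\[ L_i,\ s_0,\ a_1,\ b_1,\ s_1,\ a_2,\ b_2,\ s_2,\ \dots,\ a_k,\ b_k,\ s_k,\ R_i. \]
Consecutive vertices of the row are joined by arcs in both directions. We add the arcs $L_i\to v_i$, $R_i\to v_i$ and $v_i\to u_{i+1}$.
\item If the $j$th occurrence of the variable is in clause $c$, we add $a_j\to c\to b_j$ if it is positive, and $b_j\to c\to a_j$ if it is negative.
\item For an existential variable we add $u_i\to L_i$ and $u_i\to R_i$.
\item For a universal variable we add $u_i\to L_i$, $u_i\to u_{i+1}$ and $v_i\to R_i$, and we make $\{u_i,v_i\}$ a switch.
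\end{itemize}
The degree bounds hold. There are at most $3m$ occurrences, and a variable with $k$ occurrences has $3k+5\le 8k$ vertices, so $|V(D)|\le25m$. We identify a setting $\alpha$ with the assignment that makes a universal variable false exactly when its switch is in $\alpha$. For a false variable, $D_\alpha$ has the arcs $u_i\to R_i$ and $v_i\to L_i$ in place of $u_i\to L_i$ and $v_i\to R_i$.

Suppose that $\alpha$ extends to a satisfying assignment. Go from each $u_i$ through its row to $v_i$ and on to $u_{i+1}$, traversing the row rightwards if the variable is true and leftwards otherwise. Visit each clause by a detour at one of its true occurrences. This gives a Hamiltonian cycle of $D_\alpha$.

Now suppose that every extension of $\alpha$ falsifies at least $\eta m$ clauses, and partition $D_\alpha$ into $p$ paths. Call a row \emph{intact} if it contains no end of a path. At most $2p$ rows are not intact. In an intact row every vertex has one incoming and one outgoing arc in use. Each $s_j$ has only two neighbours, so it is traversed either rightwards or leftwards.

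Assume that $s_{j-1}$ is traversed rightwards. Then $s_{j-1}\to a_j$ is in use and $a_j\to s_{j-1}$ is not. There are two cases.
\begin{itemize}
\item The $j$th occurrence is positive. Since $a_j$ is already entered, $b_j$ must be left by $b_j\to s_j$. Hence $b_j$ is entered from $a_j$ or from $c$, and $a_j$ is left towards $b_j$ or $c$. The path therefore runs along $a_j\to b_j\to s_j$ or along $a_j\to c\to b_j\to s_j$.
\item The $j$th occurrence is negative. Then $a_j$ must be left by $a_j\to b_j$. So $s_j\to b_j$ is not in use, and $s_j$ is traversed rightwards. Neither clause arc of this occurrence is in use.
\end{itemize}
By induction and by symmetry, an intact row is traversed from one end to the other by a single path, apart from detours through clause vertices. Set its variable true if the direction is rightwards, and false otherwise. Then a clause entered from an intact row is satisfied.

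This agrees with $\alpha$ on universal variables. Indeed, if the switch of variable $i$ is not in $\alpha$ and its row is traversed leftwards, then $R_i$ is entered from $v_i$ and $L_i$ is left towards $v_i$. This closes a cycle, which is impossible. The other case is symmetric.

Give the remaining universal variables their values under $\alpha$, and the remaining existential variables arbitrary values. A falsified clause is either the first vertex of a path or is entered from a row that is not intact. Hence $\eta m\le p+2pB\le 3pB$, and $\gamma=\eta/(75B)$ suffices.\qed
\end{proof}

\section{Sorting through a Small Set of Hubs}\label{sec:hubs}

We next describe a family of graphs and prove an upper bound on the length of their arrangements. A \emph{terminal system} consists of the following data.
\begin{itemize}
\item A set $X$ of $n$ \emph{terminals}, partitioned into two \emph{sides} $X_1$ and $X_2$.
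\item A \emph{label} $\lambda(x)\in\{1,\dots,n\}$ for each terminal. Each label in use is carried either by one terminal on each side, or by two on each side.
\item A set of edges called \emph{links}. Each link joins two terminals that are on the same side and have different labels.
\end{itemize}
Two terminals are \emph{opposite} if they have the same label and lie on different sides.

For a fixed integer $t\ge1$, we form a graph $G_t$ from the terminals and links by adding a set $H$ of \emph{hubs}. There is a hub $(i,p,Z,j)$ for each side $i\in\{1,2\}$, each $p$ among the first $t^2\lceil\log_2n\rceil$ primes, each set $Z$ of at most $t$ residues modulo $p$, and each $j\in\{1,\dots,t\}$. The edges at hubs are as follows.
\begin{itemize}
\item The hub $(i,p,Z,j)$ is adjacent to each $x\in X_i$ with $(\lambda(x)\bmod p)\in Z$.
\item Any two hubs on the same side are adjacent.
\item Hubs $(1,p,Z,j)$ and $(2,p',Z',j')$ are adjacent if and only if $p=p'$ and $Z\cap Z'=\emptyset$.
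\end{itemize}
Constants hidden in $O(\cdot)$ may depend on $t$ and on the parameter $r$ below, but on nothing else.

\begin{lemma}\label{lem:hubs}
The graph $G_t$ can be built in polynomial time and has the following properties.
\begin{enumerate}[(a)]
\item It has $(\log n)^{O(1)}$ hubs and diameter $4$.
\item Every walk between $X_1$ and $X_2$ uses an edge between $X_1$ and $H$, an edge between hubs on different sides, and an edge between $H$ and $X_2$. Opposite terminals are at distance $4$.
\item Let $q\le t$, and let $A_k\subseteq X_{i_k}$ for $k=1,\dots,q$ be possibly empty sets with $|A_1\cup\dots\cup A_q|\le t$. There are distinct hubs $h_1,\dots,h_q$ such that $h_k$ is adjacent to all of $A_k$, and $h_k$ is adjacent to $h_l$ whenever $k\ne l$ and $A_k\cup A_l$ contains no opposite pair.
\end{enumerate}
\end{lemma}

\begin{proof}
All the primes used are $O(\log^2n)$, which gives the bound on $|H|$ and the running time. The hub $(1,p,\emptyset,1)$ is adjacent to every other hub on side 1 and to every hub on side 2 with prime $p$. So any two hubs are at distance at most 2. Every terminal is adjacent to a hub, and hence the diameter is at most 4.

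The first claim of (b) holds because the only edges between the two sides join hubs. A walk of length 3 between opposite terminals would pass through adjacent hubs $(1,p,Z,j)$ and $(2,p,Z',j')$ with the residue of their common label in $Z\cap Z'$. There are no such hubs. This proves (a) and (b).

For (c), the product of the positive differences between the labels occurring in the sets $A_k$ is less than $n^{t^2}$. It therefore has fewer than $t^2\log_2n$ prime factors, and one of our primes $p$ gives these labels distinct residues. Take $h_k=(i_k,\,p,\,\lambda(A_k)\bmod p,\,k)$.\qed
\end{proof}

In particular, any two tokens of $G_t$ can be exchanged with at most 7 swaps.

Consider an arrangement $\sigma$ with $\sigma(X)=X$. We call a terminal $x$, and the token on it, \emph{far} if $\sigma(x)$ is opposite to $x$, and \emph{near} otherwise. A near token can reach its destination in three moves, while a far token needs four. The next theorem shows that these moves can be paired into swaps at an additional cost of about one move per cycle, provided that there are at least as many far tokens as cycles.

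\begin{theorem}\label{thm:routing}
Let $r\ge2$ and $t=2^{8r^3+2}r^3$. If an arrangement $\sigma$ of $G_t$ satisfies $\sigma(X)=X$, has $c$ cycles within $X$, and has $f$ far tokens, then
\[ \len(\sigma)\ \le\ \frac{3n+c+\max\{c,f\}}2+\frac{9n}r+O(|H|). \]
\end{theorem}

\begin{proof}
We first shorten the cycles. While there is a cycle $(v_1\dots v_\ell)$ within $X$ with $\ell>r$, exchange the tokens on $v_r$ and $v_\ell$, which splits off the cycle $(v_1\dots v_r)$. There are at most $n/r$ such exchanges. Each costs at most 7 swaps, raises $c$ by at most 1, and raises $f$ by at most 2. It therefore suffices to prove the bound with $n/(2r)$ in place of $9n/r$, assuming that all cycles within $X$ have length at most $r$. We ignore the order of the tokens on the hubs until the very end, when we sort them with $7|H|$ swaps.

\medskip\noindent\emph{Tours.}
Imagine a hand that holds one extra token. A word over $X$ instructs the hand to trade its token with the token on each listed terminal in turn. The word \emph{sorts} a collection of cycles if it uses only their terminals, delivers all their tokens, and returns the extra token to the hand. For example, $v_1v_2\dots v_\ell v_1$ sorts the cycle $(v_1\dots v_\ell)$. If a word sorting a further, disjoint cycle is inserted as a block anywhere in a sorting word, the result sorts that cycle as well.

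A \emph{stop} is a side $i$ together with a possibly empty word over $X_i$. A \emph{tour} for a collection of cycles is a sequence of stops such that
\begin{itemize}
\item the concatenation of their words sorts the cycles, and
\item no terminal of one stop is opposite to a terminal of the next stop.
\end{itemize}
The passage from one stop to the next is a \emph{step}. A step that changes side is a \emph{crossing}. The \emph{price} of a tour is its number of letters plus half its number of steps.

For a cycle $C=(v_1\dots v_\ell)$ with $f_C$ far tokens, make one stop for each letter of $v_1\dots v_\ell v_1$. Between any two consecutive stops with opposite terminals, put an empty stop on side 1. This tour has $\ell+f_C$ steps, $f_C$ empty stops, and price
\begin{equation}\label{eq:price}
 (3\ell+2+f_C)/2 .
\end{equation}
Neither these numbers nor the number of crossings depends on the choice of $v_1$.

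Say that two cycles, or collections of cycles, \emph{clash} if they share a label. Suppose that a tour $T$ has an empty stop lying between nonempty stops on different sides, and that $C$ does not clash with the cycles of $T$. We \emph{insert} $C$ into $T$ by replacing this empty stop with the tour of $C$. The tour of $C$ begins and ends on one side, so exactly one of the two neighbouring stops is on that side. We fuse this neighbour with the adjacent end stop of the tour of $C$.

The result is a tour, because the word of $C$ is inserted as a block and $C$ does not clash with $T$. Its remaining empty stops still lie between nonempty stops on different sides. The numbers of letters and of crossings add up, while the number of steps is one less than the sum. Thus \emph{each insertion saves $1/2$ in price}.

\medskip\noindent\emph{Bundles.}
We group the cycles into \emph{bundles}, each with a single tour. Call a cycle a \emph{host} if it has a far token. Repeat the following as long as there are $r$ unused hosts that pairwise do not clash. Start with the tour of the first of them, and insert each of the others at an empty stop of its predecessor. Then insert unused non-hosts that do not clash with the current bundle, until no empty stop or no such cycle is left. Call the bundles formed in this way \emph{large}. Afterwards, let each unused cycle be a bundle of its own.

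A bundle has at most $r+r^2$ cycles, and so at most $2r^3$ terminals. There are at most $n/r$ large bundles. Since a label is carried by at most four terminals, a cycle or bundle clashes with only $O(1)$ others. In particular, only $O(1)$ hosts lie outside the large bundles.

We claim that the total number $\nu$ of insertions satisfies
\[ \nu\ \ge\ \min\{c,f\}-n/r-O(1). \]
If no large bundle has an empty stop left, then there was an insertion for each far token in a large bundle, so $\nu\ge f-O(1)$. Otherwise some large bundle was completed at a time when all unused non-hosts clashed with it. Then all but $O(1)$ cycles lie in large bundles, so $\nu\ge c-n/r-O(1)$. This proves the claim. By \eqref{eq:price}, the total price of all bundles is at most
\begin{equation}\label{eq:total}
 \frac{3n+2c+f-\nu}2\ \le\ \frac{3n+c+\max\{c,f\}}2+\frac n{2r}+O(1).
\end{equation}

\medskip\noindent\emph{Batches.}
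It remains to carry out almost all tours with exactly as many swaps as their price. For this, the steps of different tours must be performed in pairs.

If a bundle has terminals on both sides, then so does its first cycle, and we may begin that cycle on either side. Fix two tours for such a bundle, one beginning on each side. They have the same price and the same number of crossings. Any other bundle lies on one side and gets just one tour, which has no crossings. The \emph{type} of a bundle records the sequence of sides of the stops in each of its tours. A tour has at most $4r^3$ steps, so there are $O(1)$ types.

Consider a type with two tours. As these have equally many crossings, we can schedule their steps, in order, in $K\le8r^3$ \emph{rounds}. In each round, either one of the two makes a step that is not a crossing, or both make a crossing. The two tours are then on different sides at all times. A \emph{batch} of this type is a set of $2^{K+1}$ bundles of the type that pairwise do not clash. Half of them use the tour beginning on side 1 and form the first \emph{family}. The others use the tour beginning on side 2 and form the second family. For a type with one tour, each step is a round, and a batch is a single family of $2^K$ bundles that pairwise do not clash.

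Greedily, all but $O(1)$ bundles can be divided into batches. We sort the remaining bundles by exchanges, at cost $O(1)$.

To run a batch, introduce \emph{slots} $(i,a)$ with $i\in\{1,2\}$ and $a\in\mathbb F_2^K$. Let $e_1,\dots,e_K$ be the unit vectors. The tours of a family begin in the $2^K$ slots of their starting side, one in each. A tour that makes a step in round $k$ goes from its slot $(i,a)$ to $(i',a+e_k)$, where $i'$ is the side of its next stop. By induction, each family always fills the slots of its current side. The steps of a round therefore come in pairs that trade slots: $(i,a)$ with $(i,a+e_k)$, or $(1,a)$ with $(2,a+e_k)$.

Let $A(i,a)\subseteq X_i$ be the set of terminals in all the stops made at slot $(i,a)$. We claim that $A(1,a)\cup A(2,a+e_k)$ contains no opposite pair. Such a pair would belong to a single tour, since the bundles do not clash. Each step of a tour changes a new coordinate of its slot. Two of its stops whose slots differ in exactly one coordinate are thus consecutive, and consecutive stops contain no opposite pair. This proves the claim.

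The batch has at most $2^{K+1}\le t$ slots and at most $2^{K+1}\cdot2r^3\le t$ terminals. By Lemma~\ref{lem:hubs}(c), we can identify the slots with distinct hubs so that each slot $(i,a)$ is adjacent to all of $A(i,a)$, and any two slots that are traded are adjacent. Let the hand of a tour be the hub at which it currently stands. Each letter is then one swap between a hub and a terminal, and each pair of steps is one swap between hubs. Different tours use different terminals, so they do not interfere. The batch is sorted with exactly as many swaps as its total price, and the extra tokens end on hubs again. Running the batches one after another, we obtain the theorem from \eqref{eq:total}.\qed
\end{proof}

\section{Hardness of the Swap Diameter}

Theorem~\ref{thm:routing} makes no use of the links. A swap on a link can bring two far tokens closer to their destinations and merge their cycles at the same time. Our reduction turns the best use of such swaps into a Hamiltonicity problem.

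\begin{theorem}\label{thm:main}
Deciding whether $\sd(G)\le k$, given a connected graph $G$ and an integer $k$, is $\Pi_2^p$-complete. Moreover, there is a constant $\delta>0$ such that for every $\varepsilon\in(0,\delta)$ it is $\Pi_2^p$-hard to distinguish $N$-vertex graphs with
\[ \sd(G)\le(2+\varepsilon)N \qquad\text{from those with}\qquad \sd(G)\ge(2+\delta)N. \]
This holds even for graphs of diameter $4$ that have maximum degree at most $3$ after the deletion of $(\log N)^{O(1)}$ vertices.
\end{theorem}

\begin{proof}
The problem is in $\Pi_2^p$, because it asks whether every arrangement has a sorting sequence of at most $\min\{k,\binom N2\}$ swaps, and such a sequence can be checked in polynomial time.

For hardness, let $D$ be an instance of the problem in Proposition~\ref{prop:ham}. We define a terminal system with $n=8|V(D)|$ terminals.
\begin{itemize}
\item For each vertex $w$ and each $j\in\{1,2,3,4\}$, there are terminals $x_j^w\in X_1$ and $y_j^w\in X_2$ with a common label.
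\item For each switch $\{u,v\}$, the four terminals $x_3^u,y_3^u,x_3^v,y_3^v$ have the same label. No other labels coincide.
\item For each vertex $w$, there are links $y_1^wy_2^w$, $x_2^wx_3^w$ and $y_3^wy_4^w$.
\item For each arc $w\to w'$ of $D$, there is a link $x_4^wx_1^{w'}$.
\end{itemize}
Fix an integer $r>9/\varepsilon$ with $r\ge2$, take $t$ as in Theorem~\ref{thm:routing}, and let $G=G_t$. Each terminal lies on at most three links. By Lemma~\ref{lem:hubs}(a), the graph $G$ has the required form and has $N=(1+o(1))n$ vertices.

A setting $\alpha$ determines a partition $M_\alpha$ of $X$ into opposite pairs, four for each vertex $w$:
\begin{align*}
P_1^w&=\{x_1^w,y_1^w\}, & P_2^w&=\{x_2^w,y_2^w\},\\
P_3^w&=\{x_3^w,y_3^{w^*}\}, & P_4^w&=\{x_4^{w^*},y_4^{w^*}\}.
\end{align*}
Every partition of $X$ into opposite pairs arises from a setting. Let $Q_\alpha$ be the graph whose nodes are the pairs of $M_\alpha$, two pairs being adjacent if a link joins them. It consists of the \emph{inner} edges of the paths $P_1^wP_2^wP_3^wP_4^w$, together with an \emph{outer} edge $P_4^wP_1^{w'}$ for each arc $w\to w'$ of $D_\alpha$.

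\begin{lemma}\label{lem:pairs}
\begin{enumerate}[(a)]
\item If $D_\alpha$ has a Hamiltonian cycle, then there is a perfect matching $\mu$ of links such that $M_\alpha\cup\mu$ is a single cycle through all terminals.
\item We have $\pp(D_\alpha)\le9\pp(Q_\alpha)$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.}
For (a), replace each vertex $w$ of the Hamiltonian cycle by the sequence
\[ x_1^w,\ y_1^w,\ y_2^w,\ x_2^w,\ x_3^w,\ y_3^{w^*},\ y_4^{w^*},\ x_4^{w^*}. \]
The resulting cycle alternates between pairs and links.

For (b), partition $Q_\alpha$ into $q$ paths. They have $4|V(D)|-q$ edges, of which at least $|V(D)|-q$ are outer. Call $w$ \emph{broken} if one of its inner edges is unused. In that case $P_2^w$ or $P_3^w$ is an end of a path, so at most $2q$ vertices are broken. Discard the outer edges in use at broken vertices, at most four for each. At least $|V(D)|-9q$ outer edges remain. The corresponding arcs of $D_\alpha$ have in- and out-degrees at most 1. They contain no cycle, since it would give a cycle within the paths of $Q_\alpha$. They therefore partition $D_\alpha$ into at most $9q$ paths.\qed

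\medskip\noindent\textbf{Yes-instances.}
Suppose that every $D_\alpha$ has a Hamiltonian cycle. We show that
\begin{equation}\label{eq:yes}
 \sd(G)\ \le\ 2n+9n/r+O(|H|).
\end{equation}
Take any arrangement. With at most $7|H|$ swaps we deliver all tokens whose destinations are hubs. Call the resulting arrangement $\pi$. Let it have $c$ cycles and $f$ far terminals, and note that $c\le n/2$. In this part of the proof, terminals are called far or near with respect to $\pi$.

We first choose a setting. Consider a cycle of $\pi$ with at most one near terminal. All its terminals have the same label, since $\pi$ preserves the label at every far terminal. If it has a near terminal $v$, then $v$ and $\pi(v)$ are therefore on the same side. As $\pi$ changes side at every far terminal, the far terminals of the cycle are split equally between the two sides. These balanced sets, one for each such cycle, are disjoint. So we can choose $\alpha$ such that
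\begin{quote}
$(*)$\quad in every cycle of $\pi$ with at most one near terminal, the far terminals form a nonempty union of pairs of $M_\alpha$.
\end{quote}
Let $\mu$ be the matching given by Lemma~\ref{lem:pairs}(a) for this setting.

Go through the links of $\mu$ whose ends are both far. Whenever the two ends lie in different cycles of the current arrangement, swap along the link, which merges those cycles. Let $s$ be the number of swaps made, and call the vertex sets of the resulting $c'=c-s$ cycles \emph{parts}. Every link of $\mu$ with two far ends now lies within a part. The $2s$ tokens that have moved were far, and they are now near, because links join different labels. By Theorem~\ref{thm:routing},
\begin{align}
 \len(\pi)&\le s+\tfrac12\bigl(3n+c'+\max\{c',f-2s\}\bigr)+9n/r+O(|H|)\notag\\
 &=\tfrac12\bigl(3n+\max\{2c,\ c'+f\}\bigr)+9n/r+O(|H|).\label{eq:bound}
\end{align}
Since $2c\le n$, it is enough to prove that $c'+f\le n+1$.

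Let each of the $n-f$ near terminals give one coin to the part containing it, and one coin to the part containing its partner in $\mu$, whenever these parts exist. A part with at least two near terminals receives at least two coins. Consider any other part, and let $S$ be its set of far terminals. By $(*)$, the set $S$ is a nonempty union of pairs of $M_\alpha$. If $S=X$, then $c'=1$ and we are done. Otherwise at least two edges of the cycle $M_\alpha\cup\mu$ leave $S$, and they belong to $\mu$. Their outer ends are near, since a far end would lie in the same part and hence in $S$. So this part also receives at least two coins. It follows that $c'\le n-f$, and \eqref{eq:bound} gives \eqref{eq:yes}.

\medskip\noindent\textbf{No-instances.}
For a setting $\alpha$, let $\pi_\alpha$ be the arrangement that transposes each pair of $M_\alpha$ and fixes the hubs. We show that
\begin{equation}\label{eq:no}
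 \len(\pi_\alpha)\ \ge\ 2n+\pp(Q_\alpha)/10.
\end{equation}
Fix a sequence of $\ell$ swaps that sorts $\pi_\alpha$. The \emph{excess} of a token that starts on a terminal is its number of moves minus 4. The excess of a token that starts on a hub is its number of moves. By Lemma~\ref{lem:hubs}(b) all excesses are nonnegative, and their sum is $W=2\ell-4n$. We have to prove that $\pp(Q_\alpha)\le5W$.

Call a token \emph{tight} if it starts on a terminal and has excess 0. An \emph{excursion} of a token is a part of its walk that leaves the hubs, stays among the terminals, and returns to the hubs. We make two observations.
\begin{enumerate}[(i)]
\item A token starting on a terminal makes at least three moves that are not on links, by Lemma~\ref{lem:hubs}(b). Its number of link moves is thus at most its excess plus one. If it is tight, it can use a link only in its first move or its last move.
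\item There are at most $W$ excursions in total. Indeed, a token with $k\ge1$ excursions makes at least $2k+3$ moves if it starts on a terminal, and at least $2k$ moves if it starts on a hub. In both cases its excess is at least $k$.
\end{enumerate}
Let $\Gamma$ be the multigraph on the $n/2$ pairs of $M_\alpha$ that has one edge for each swap made on a link. Let $z$ be the number of tight tokens that use no link. Counting link moves with (i), we get
\begin{equation}\label{eq:edges}
 2|E(\Gamma)|\ \le\ n-z+W.
\end{equation}

\emph{The multigraph $\Gamma$ has at most $W$ components.} Let $S$ be the set of terminals of a component. Tokens enter and leave $S$ only by swaps with hubs, and there is at least one such swap. The token that enters $S$ in the first of them did not start in $S$, because no token has left $S$ before. Since $\pi_\alpha(S)=S$, its destination lies outside $S$, so it later leaves again. Each component thus contains an excursion, and the claim follows from (ii).

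\emph{At most $2W+z$ nodes of $\Gamma$ have degree at most $1$.} For at most $W+z$ pairs, one of the two tokens starting there is not tight or uses no link. Let $\{v,v'\}$ be any other pair of degree at most 1. By (i), each of its two tokens uses a link that has an end in $\{v,v'\}$. They must do so in one and the same swap, say on a link at $v$. This swap is the first move of the token from $v$ and the last move of the token from $v'$. No link at $v'$ is ever used. So when the token from $v'$ makes its first move, another token arrives at $v'$ from a hub. The only token with destination $v'$ is still on $v$ at that time. The new token must therefore leave $v'$ again, and it does so towards a hub. This is an excursion consisting of $v'$ alone, and by (ii) there are at most $W$ such pairs.

Now let $F$ be a spanning forest of $\Gamma$ with the same components. By \eqref{eq:edges}, it omits at most
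\[ (n-z+W)/2-(n/2-W)=(3W-z)/2 \]
edges. So at most $(2W+z)+(3W-z)=5W$ nodes have degree at most 1 in $F$. Root each tree of $F$, and join every node that has children to one of them. This partitions $F$ into paths, one for each childless node, and hence into at most $5W$ paths. Since $F$ is a subgraph of $Q_\alpha$, we obtain $\pp(Q_\alpha)\le5W$, which is \eqref{eq:no}.

\medskip\noindent\textbf{The gap.}
For a yes-instance, \eqref{eq:yes} and $9/r<\varepsilon$ give $\sd(G)\le(2+\varepsilon)N$ once $n$ is large. For a no-instance, some setting has $\pp(D_\alpha)\ge\gamma n/8$. Then \eqref{eq:no} and Lemma~\ref{lem:pairs}(b) give $\sd(G)\ge(2+\gamma/720)n$. With $\delta=\gamma/1000$, this is at least $(2+\delta)N$ once $n$ is large. By Proposition~\ref{prop:ham} we may assume that $n$ is large enough for both bounds. Finally, taking $\varepsilon=\delta/2$ and $k=\lfloor(2+\varepsilon)N\rfloor$ shows that the exact problem is $\Pi_2^p$-hard.\qed
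\end{proof}

\section{Conclusions and Open Problems}

The diameter problem for permutation groups remains $\Pi_2^p$-complete when every generator is a transposition and the group is the full symmetric group. Unless the polynomial hierarchy collapses, neither upper nor lower bounds on the swap diameter have polynomial-size certificates in general. Under the same assumption, no polynomial-time algorithm with an NP-oracle approximates it within a factor below $1+\delta/2$.

Some constant factor can be achieved. Let $L(\pi)$ be the sum of the distances from the tokens to their destinations. Miltzow et al.\ \cite{Miltzow} show that $L(\pi)/2\le\len(\pi)\le2L(\pi)$. Maximizing $L(\pi)$ is an assignment problem, so the swap diameter can be approximated within a factor of 4 in polynomial time. Our constant $\delta$ is very small, and the best possible factor is unknown.

Our construction needs hubs of large degree, and it does not decide the complexity for graphs of bounded degree or for planar graphs. It also leaves open the case of trees, which is noted by Aichholzer et al.\ \cite{Aichholzer}. There the distances do not appear rich enough to single out one or two far partners for each of many vertices, so a different way of controlling the worst arrangements may be needed.

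\end{document}
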